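# One Index Suffices: A Short Proof of the Structure-Aware Lower Bounds for QBF

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantified Boolean formula with $\ell$ quantifier blocks and treewidth $k$ can be evaluated in time $\ell$-fold exponential in $k$ and polynomial in its size. Fichte, Ganian, Hecher, Slivovsky, and Ordyniak proved that the Exponential Time Hypothesis (ETH) forces such a tower even for much more restrictive parameters: the feedback vertex number and the treedepth of the incidence graph, or of the primal graph once a single clause is ignored. Their proof needs a separate reduction for each of the two parameters.

We derive all of these bounds from one reduction, made of ordinary clause splitting and four clause schemes. It only subdivides the edges of a forest and attaches short paths, so one short argument controls both parameters. The reduction is unconditional. For $\ell\ge 2$, it yields the lower bounds already if SAT has no $2^{n^{o(1)}}$-time algorithm.

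## I. Introduction

The problem QSAT of evaluating a quantified Boolean formula (QBF) is PSPACE-complete [17], and remains so for constant pathwidth [1]. With $\ell$ quantifier blocks and treewidth $k$, it can be solved in time $\mathsf{tow}(\ell,O(k))\cdot\mathrm{poly}(\|Q\|)$, both for the primal graph [3] and for the incidence graph [2]. Here $\mathsf{tow}(\ell,k)$ is a tower of $\ell$ twos topped by $k$. Following work of Pan and Vardi [14] and of Lampis and Mitsou [10], Fichte, Hecher, and Pfandler [5] showed that this is optimal for every $\ell$ under ETH [7].

Fichte, Ganian, Hecher, Slivovsky, and Ordyniak [4] extended the lower bound to the feedback vertex number and to treedepth. To our knowledge, theirs is the only previous proof. Recent work gives related bounds for QBFs with few existential variables [6] and for monadic second-order model checking [11], but does not treat these statements. We show that much of the machinery in [4] can be removed.

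### A. Overview of Contributions

We reprove the main lower bounds of [4]. For every fixed $\ell$, an algorithm for quantifier depth $\ell$ running in time $\mathsf{tow}(\ell,o(k))\cdot\mathrm{poly}(\|Q\|)$ refutes ETH if $k$ is any of the following:

1. the sparse feedback vertex number of a matrix consisting of a 3-CNF and one further clause [4, Thm. IV.5];
2. the treedepth of the primal graph of that 3-CNF [4, Thm. IV.7, Cor. IV.8];
3. the feedback vertex number or the treedepth of the incidence graph of a CNF matrix [4, Cors. IV.6, IV.9].

We do not revisit the algorithms of [4], or the refinements to half-ladders and caterpillars in its appendix.

**1. One Reduction for Both Parameters.** A single family of formulas proves all three items, and the proof uses no external result. The table compares the constructions.

| | [4], feedback vertex number | [4], treedepth | Here, both |
|---|---|---|---|
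| Formula schemes | 9 | 15 | 4 |
| Binary indices | 3, with value bits | 6, with value bits | 1, no value bit |
| Width reduced to three | every round | every round | once, at the end |
| Invariant | sparse feedback vertex set | $\alpha$-treedepth decomposition | a forest of small treedepth |

**2. The Role of ETH.** Manuscripts from October 2026 report that ETH is false; see [9], [12]. We do not use them, and we state our result as an unconditional implication between algorithms. For $\ell\ge2$, a faster algorithm for QSAT would solve SAT in time $2^{n^{o(1)}}$, far below the reported running times. The lower bounds for $\ell\geq 2$ therefore hold if $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$. This stronger conclusion can also be extracted from the reductions in [4]. The same assumption is used for a double-exponential bound in [16].

**3. Further Consequences.** Our formulas also give the pathwidth bound of [5], and PSPACE-completeness for incidence graphs of feedback vertex number at most six.

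### B. Approach and Techniques

We keep the strategy of [4], [5]: each round adds one quantifier block and replaces a deletion set $S$ by one of logarithmic size. Two devices are also taken from [4]. Selector variables point to a falsified clause, in the manner of a one-sided Tseytin encoding [15], and a binary index looks up values in $S$. Earlier forms of compression and binary addressing appear in [1], [10].

Our contribution is a different invariant. The reduction of [4] uses one index for each of the three positions in a clause, so it must restore width three after every round. This cuts the wide lookup constraints into chains of logarithmic length. The chains create no cycles, but they are too deep once later rounds have shrunk the parameter. The second reduction of [4], with its additional indices, path selectors, and special decompositions, exists to compress these chains.

We leave the width unrestricted and arrange instead that *each clause contains at most one variable of $S$*. This takes a star-shaped splitting, of constant depth, in place of a chain. One index then suffices, and no chain arises during the iteration. The index addresses literals, which removes the value bits and the case distinctions on signs. Finally, we follow the incidence graph. There, negating a formula subdivides edges, and sparsity is a consequence of acyclicity.

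## II. Preliminaries

Logarithms are binary, and $\log^{(j)}$ is the $j$-fold logarithm, with $\log^{(0)}n=n$. We let $\mathsf{tow}(0,k)=k$ and $\mathsf{tow}(j+1,k)=2^{\mathsf{tow}(j,k)}$.

*Quantified Boolean Formulas.* A clause is a nonempty set of literals over distinct variables, and a CNF is a set of clauses. An *$S$-literal* is a literal whose variable lies in $S$. A QBF $Q$ consists of a prefix of alternating quantifier blocks and a *matrix*. The number of blocks is its *quantifier depth*. The size $\|\cdot\|$ counts literal occurrences. ETH implies that satisfiability of a CNF $F$ with $n$ variables cannot be decided in time $2^{o(n)}\cdot\mathrm{poly}(\|F\|)$.

Following [4], a QBF with innermost quantifier $\exists$ is in *3,1-CDNF* if its matrix is $C\wedge d$, where $C$ is a 3-CNF and $d$ is one clause of arbitrary length, read as a disjunction of singleton terms. The formulas in 3,1-CDNF with innermost quantifier $\forall$ are the negations of these, and they have the same graphs.

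*Graph Representations.* The *incidence graph* $I_F$ of a CNF $F$ joins each clause to its variables, and likewise for the terms of a DNF. For $Q$ with matrix $C\wedge d$ as above, the *primal graph* $G_Q$ has vertex set $\mathrm{var}(Q)$ and joins two variables if they share a clause of $C$. Thus $d$ contributes no edges.

*Feedback Sets and Treedepth.* A *feedback vertex set* (FVS) is a vertex set whose deletion leaves a forest. A *sparse FVS* of $Q$ is an FVS $S$ of $G_Q$ such that no two variables outside $S$ share more than one clause of $C$. The *(sparse) feedback vertex number* is the least size of such a set.

A *treedepth decomposition* of a graph $G$ is a rooted forest on $V(G)$ in which one end of each edge of $G$ is an ancestor of the other. The *treedepth* $\mathsf{td}(G)$ is the least height of such a forest, counted in vertices. We need three standard facts, cf. [13].

**Observation II.1 (Treedepth).**

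- (a) *Adding $p$ vertices, with arbitrary incident edges, raises the treedepth by at most $p$.*
- (b) *Adding an independent set of vertices whose neighborhoods are cliques raises it by at most one. Hence, adding any number of paths of at most $p$ new vertices each, either pendant or as new components, raises it by at most $p$.*
- (c) *Deleting vertices or edges and contracting edges does not raise it.*

*Proof.* (a) Put the new vertices on a path above all roots. (b) A clique lies on a root-to-leaf path. Make each new vertex a child of its deepest neighbor, or a root if it has none. (c) Deleting an edge requires no change. To delete $v$, or to contract it into an adjacent ancestor $u$, remove $v$ and keep the ancestor relation on the other vertices. Every ancestor or descendant of $v$ is comparable with $u$. ∎

## III. A Single Structure-Aware Reduction

**Definition III.1 (Skeleton).** An *instance* is a triple $(Q,d,S)$, where $Q$ is a QBF with CNF matrix $F$ and innermost quantifier $\exists$, $d\in F$ is a clause, and $\emptyset\ne S\subseteq\mathrm{var}(F)$. Its *skeleton* is the graph
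$$T:=I_F-(S\cup\{d\}).$$

*Splitting.* We use the textbook way of splitting a clause [8]. Let $B$ be a nonempty set of $S$-literals in a clause $c$. To *split off* $B$, add a fresh variable $t$ to the innermost block and replace $c$ by
$$(c\setminus B)\cup\{t\}\qquad\text{and}\qquad\{\neg t\}\cup B.$$
The first clause keeps the name $c$.

**Observation III.2 (Splitting).** *Splitting preserves the truth value of $Q$. It adds a path of two vertices to the skeleton, which is pendant at $c$ if $c\neq d$ and is a new component if $c=d$.*

*Proof.* The old clause holds exactly if some value of $t$ satisfies both new ones. Since the variables of $B$ are not in the skeleton, the only change there is the path formed by $t$ and $\{\neg t\}\cup B$. ∎

We now define the reduction $\mathcal R$, which maps an instance $(Q,d,S)$ to an instance $(Q',d',S')$. It first splits off $\{h\}$ for every occurrence of an $S$-literal $h$ in the input matrix. Call the resulting matrix $\hat F$, its prefix $\Pi$, and its skeleton $\hat T$. *Every clause of $\hat F$ contains at most one $S$-literal, and $d$ contains none.*

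*Auxiliary Variables.* Take a *selector* $s_c$ for each $c\in\hat F$, and a set $Z$ of $r:=\lceil\log|S|\rceil+1$ *index variables*. Give the $2|S|$ many $S$-literals distinct *addresses*. The address $[h]$ of $h$ is an assignment to $Z$, written as the set of the $r$ literals that it makes true.

*The Reduction.* The matrix $F'$ consists of the following clauses:

$$
\begin{aligned}
&(1)\quad \textstyle\bigvee_{c\in\hat F}s_c\\
&(2)\quad \neg s_c\vee\neg l &&\text{for } c\in\hat F \text{ and } l\in c \text{ not an } S\text{-literal},\\
&(3)\quad \neg s_c\vee b &&\text{for } c\in\hat F,\ h\in c \text{ an } S\text{-literal, and } b\in[h],\\
&(4)\quad \textstyle\neg h\vee\bigvee_{b\in[h]}\neg b &&\text{for each } S\text{-literal } h.
\end{aligned}
$$

They say that some clause is selected, that its literals outside $S$ are false, that the index addresses its $S$-literal, and that an addressed literal is false.

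Let $\overline\Pi$ be $\Pi$ with all quantifiers flipped. We let $d'$ be Clause (1) and set
$$Q':=\overline\Pi\ \exists\bigl(Z\cup\{s_c\mid c\in\hat F\}\bigr).\,F',\qquad S':=Z\cup\{s_d\}.$$
Since $\overline\Pi$ ends in $\forall$, the quantifier depth grows by exactly one. Moreover, $|S'|=\lceil\log|S|\rceil+2$.

*Structure-Awareness.* One lemma handles both parameters.

**Lemma III.3 (Structure).** *If the skeleton $T$ of $(Q,d,S)$ is a forest, then so is the skeleton $T'$ of $(Q',d',S')$, and $\mathsf{td}(T')\le\mathsf{td}(T)+3$.*

*Proof.* By Observation III.2, $\hat T$ arises from $T$ by adding paths of two vertices. Let $H$ be $\hat T$ together with the elements of $S$ as isolated vertices. Then $H$ is a forest, and $\mathsf{td}(H)\le\mathsf{td}(T)+2$ by Observation II.1(b).

Identify $s_c$ with $c$ for each $c\ne d$. The variables in $T'$ are then exactly the vertices of $H$. The Clauses (2) with $c\ne d$ correspond bijectively to the edges $\{c,\mathrm{var}(l)\}$ of $H$, and each is adjacent to the two ends of its edge. Every other clause in $T'$ has exactly one neighbor: $\mathrm{var}(l)$ in (2) with $c=d$, $s_c$ in (3), and $\mathrm{var}(h)$ in (4).

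So $T'$ arises from $H$ by subdividing each edge once and attaching leaves. It is therefore a forest, and $\mathsf{td}(T')\le\mathsf{td}(H)+1$ by Observation II.1(b) and (c). ∎

*Runtime and Correctness.* We have $\|\hat F\|\le3\|F\|$ and $|S|\le\|F\|$. Hence $\|F'\|=O(r\|F\|)$, and $\mathcal R$ runs in polynomial time.

**Lemma III.4 (Correctness).** *$Q'$ is true if and only if $Q$ is false.*

*Proof.* By Observation III.2, $Q$ is false exactly if $\overline\Pi.\neg\hat F$ is true. So it suffices to show that an assignment $\alpha$ to $\mathrm{var}(\hat F)$ falsifies $\hat F$ if and only if it extends to a model of $F'$.

$\Rightarrow$: Let $\alpha$ falsify $c\in\hat F$. Let $h$ be the $S$-literal of $c$ if there is one, and any false $S$-literal otherwise. Make $s_c$ the only true selector, and assign $Z$ according to $[h]$. Then (1)–(3) hold. Clause (4) holds for $h$ because $h$ is false. It holds for every other $S$-literal because its address differs from $[h]$.

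$\Leftarrow$: In a model of $F'$, some $s_c$ is true by (1). The literals of $c$ outside $S$ are false by (2). If $c$ contains an $S$-literal $h$, then all of $[h]$ is true by (3), so $h$ is false by (4). Thus $\alpha$ falsifies $c$. ∎

## IV. Lower Bounds via a Single Reduction

### A. Lower Bounds for Feedback Vertex Number and Treedepth

*Towards 3-CNF.* We iterate $\mathcal R$ and shorten the clauses only afterwards.

**Theorem IV.1 (Hard Instances).** *Fix $\ell\ge1$. From a CNF $F$ with $n$ variables, one can compute in polynomial time a QBF $Q$ in 3,1-CDNF, with quantifier depth $\ell$, innermost quantifier $\exists$, and matrix $C\wedge d$, together with a subset $S$ of its innermost block, such that:*

1. *for odd $\ell$, $Q$ is true exactly if $F$ is satisfiable, and for even $\ell$, exactly if $F$ is unsatisfiable;*
2. *$|S|=\log^{(\ell-1)}n+O(1)$ as $n\to\infty$;*
3. *$S$ is a sparse FVS of $Q$, and $S\cup\{d\}$ is an FVS of $I_{C\wedge d}$;*
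4. *$G_Q$ and $I_{C\wedge d}$ have treedepth decompositions of height at most $3|S|+3\ell$, which are computed along with $Q$.*

*Proof.* We may assume $F\ne\emptyset$. Start with the formula $\exists\,\mathrm{var}(F).F$, any clause $d\in F$, and $S=\mathrm{var}(F)$. The skeleton has no edges. Apply $\mathcal R$ exactly $\ell-1$ times. Lemma III.4 gives item 1, and the recurrence $|S'|=\lceil\log|S|\rceil+2$ gives item 2. By Lemma III.3, the skeleton is now a forest of treedepth at most $3\ell-2$.

Every clause other than $d$ with more than two literals has at most one variable outside $S$. For $\ell=1$ this is trivial, and otherwise the clause is of type (4).

While some clause $c\ne d$ has more than three literals, split off all but one of its $S$-literals. What remains of $c$ has at most three literals, at most two of them outside $S$. The new clause has one variable outside $S$ and fewer $S$-literals than $c$ had. So this process attaches a path of at most $2|S|$ vertices to each clause that we started with.

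Let $Q$ be the result and $T$ its skeleton. Then $Q$ is in 3,1-CDNF and has the same truth value as before. Further, $T$ is a forest with
$$\mathsf{td}(T)\le 2|S|+3\ell-2.$$
In particular, $S\cup\{d\}$ is an FVS of $I_{C\wedge d}$.

Each clause has degree at most two in $T$. Hence $G_Q-S$ arises from $T$ by deleting the clauses of degree at most one and contracting each remaining clause into a neighbor. So $G_Q-S$ is a forest of treedepth at most $\mathsf{td}(T)$. Two clauses of $C$ sharing two variables outside $S$ would form a 4-cycle in $T$, so $S$ is sparse. This proves item 3.

Item 4 follows from Observation II.1(a) by putting back $S$, respectively $S\cup\{d\}$. All steps in Observation II.1 are constructive. ∎

*Lower Bound Result.* The main theorem of [4] now follows in all of its forms.

**Theorem IV.2 (LB for Feedback Vertex Number and Treedepth).** *Fix $\ell\ge1$, the type of the innermost quantifier, and one of the following settings.*

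- (P) *The formulas are in 3,1-CDNF, and $k$ is their sparse feedback vertex number, or the feedback vertex number or treedepth of their primal graph.*
- (I) *The matrices are in CNF (in DNF if the innermost quantifier is $\forall$), and $k$ is the feedback vertex number or treedepth of their incidence graph.*

*Suppose that such formulas $Q$ of quantifier depth $\ell$ can be evaluated in time $\mathsf{tow}(\ell,o(k))\cdot\mathrm{poly}(\|Q\|)$. Then satisfiability of a CNF $F$ with $n$ variables can be decided in time $2^{o(n)}\cdot\mathrm{poly}(\|F\|)$, so ETH fails. If $\ell\ge2$, it can be decided in time $2^{n^{o(1)}}\cdot\mathrm{poly}(\|F\|)$.*

*In setting (P), this holds even if the algorithm is given a minimum (sparse) FVS or an optimal treedepth decomposition, respectively.*

*Proof.* Negating a QBF changes none of its graphs, so we may assume that the innermost quantifier is $\exists$. Write the running time as $\mathsf{tow}(\ell,g(k))\cdot\mathrm{poly}(\|Q\|)$ with $g(k)=o(k)$. Replacing $g$ by its running maximum, we may assume that $g$ is nondecreasing.

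Given $F$, run the algorithm on the formula $Q$ of Theorem IV.1. This decides whether $F$ is satisfiable. In every setting, $k\le3|S|+3\ell$, and so $g(k)=o(\log^{(\ell-1)}n)$. For $\ell=1$, we are done. For $\ell\ge2$, note that $a=o(\log x)$ implies $2^a=x^{o(1)}=o(x)$ as $x\to\infty$. Applying this $\ell-1$ times gives $\mathsf{tow}(\ell-1,g(k))=n^{o(1)}$, as required.

For the last claim, we pad $Q$ with fresh innermost existential variables.

- For the (sparse) FVS, add a clause $x\vee p_x\vee q_x$ for each $x\in S$. Then $S$ is still a sparse FVS, and it is minimum because there are $|S|$ disjoint triangles.
- For treedepth, take $K=3|S|+3\ell$ fresh variables and add a clause $p\vee q$ for each pair of them. They form a clique, so a path on them together with the decomposition from Theorem IV.1 is optimal and has height $K$.

Neither padding changes the truth value. ∎

The treedepth bounds in [4, Thm. IV.7, Cor. IV.9] are written with $o(k-\ell)$. For fixed $\ell$ this is $o(k)$, and an algorithm for all depths is in particular one for each fixed depth. So Theorem IV.2 contains these bounds. It also gives [4, Cor. IV.8] with tower height $f(\ell)=\ell$.

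### B. Further Consequences

The two statements marked with $\star$ are proved in the appendix. They are not needed for Theorem IV.2.

**Corollary IV.3 (LB for Pathwidth [5], $\star$).** *The conclusions of Theorem IV.2 also hold for 3-CNF matrices with innermost quantifier $\exists$, where $k$ is the pathwidth of the primal graph of the entire matrix.*

**Corollary IV.4 (Constant Feedback Vertex Number, $\star$).** *QSAT is PSPACE-complete on formulas in 3,1-CDNF with sparse feedback vertex number at most five, and on CNF matrices whose incidence graph has feedback vertex number at most six.*

## V. Conclusion

The lower bounds of [4] for feedback vertex number and for treedepth hold on one family of formulas, and both follow from Lemmas III.3 and III.4.

*Techniques:* The simplification comes from limiting how often a clause meets the deletion set, rather than how long it is. This limit can be restored at constant cost in treedepth and without creating cycles.

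*Future Work:* Our formulas still contain one long clause. We therefore do not answer the question from [4] whether QSAT on CNF matrices is fixed-parameter tractable for the feedback vertex number or treedepth of the full primal graph. We also do not know the least possible constants in Corollary IV.4.

## Appendix: Omitted Proofs for Section IV

*Proof of Corollary IV.3.* Take $Q$ from Theorem IV.1 and its decomposition of $G_Q$, of height at most $K=3|S|+3\ell$. List the variables in depth-first order, and let the bag of a variable consist of it and its ancestors. This is a path decomposition of $G_Q$ with bags of size at most $K$.

Write $d=l_1\vee\dots\vee l_m$ in the same order. Using fresh innermost existential variables $u_0,\dots,u_m$, replace $d$ by the clauses $u_0$, $\neg u_m$, and $\neg u_{i-1}\vee l_i\vee u_i$ for $1\le i\le m$. This preserves the truth value.

For $0<i<m$, add $u_i$ to all bags from that of $\mathrm{var}(l_i)$ to that of $\mathrm{var}(l_{i+1})$. Add $u_0$ to the bag of $\mathrm{var}(l_1)$ and $u_m$ to the bag of $\mathrm{var}(l_m)$. Each bag gains at most two variables, and each new clause lies in a bag. So the new 3-CNF has pathwidth at most $K+1$, and the calculation in the proof of Theorem IV.2 applies. ∎

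*Proof of Corollary IV.4.* Membership is clear. QSAT is PSPACE-hard for CNF matrices [17], and adding a fresh variable with a unit clause makes the innermost quantifier existential. Start from such a formula with $n$ variables, any clause $d$, and $S$ the set of all variables. The skeleton has no edges.

The map $k\mapsto\lceil\log k\rceil+2$ decreases every $k\ge6$ and sends $\{1,\dots,5\}$ into itself. Hence an even number $O(\log^*n)$ of applications of $\mathcal R$ gives $|S|\le5$. The truth value is preserved by Lemma III.4, and the skeleton is a forest by Lemma III.3. The size grows by a factor of $(\log n)^{O(\log^*n)}=n^{o(1)}$, so this takes polynomial time.

Now split the clauses as in the proof of Theorem IV.1. As shown there, $S$ is a sparse FVS of the resulting formula, and $S\cup\{d\}$ is an FVS of its incidence graph. ∎
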